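\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\talg}{T\text{-Alg}}
\newcommand{\talgl}{T\text{-Alg}_l}
\newcommand{\talgs}{T\text{-Alg}_s}
\newcommand{\salg}{S\text{-Alg}}
\newcommand{\salgl}{S\text{-Alg}_l}
\newcommand{\dalg}{D\text{-Alg}}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\Stepan}{\v{S}t\v{e}p\'an}

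\begin{document}

\title{Lax morphisms determine pseudo-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a 2-monad with rank on a locally presentable 2-category, the abstract 2-category of algebras and lax morphisms determines the pseudo-morphisms. They are the 1-cells that preserve left Kan extensions along every 1-cell along which all left Kan extensions exist. Without rank this is false. As a consequence, the weak colimits and left colax adjoints constructed by \Stepan\ have an intrinsic universal property that determines them up to equivalence. We classify all the other normal ones and prove a converse to his colax adjunction theorem. Finally, we show that every such 2-monad has the same algebras, and the same strict, pseudo and lax morphisms, as a lax-idempotent 2-monad with rank on a presheaf 2-category. This is a lax analogue of the Gabriel--Ulmer representation theorem.
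\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to make the lax part of two-dimensional monad theory \textbf{intrinsic}. For a 2-monad $T$ with rank, the main theorems of \cite{BKP} on algebras and pseudo-morphisms are statements about the 2-category $\talg$ itself: it has bilimits and bicolimits, and algebraic 2-functors out of it have left biadjoints. Strict morphisms are used in the proofs, but the objects produced have universal properties that do not mention them, and so they are unique up to equivalence.

For the 2-category $\talgl$ of algebras and lax morphisms, the known results are of a different kind. Its limits \cite{Lack05,LS} are described in terms of an additional datum, the class of strict morphisms. Lack and Shulman introduced enhanced 2-categories to carry this datum, and later work on monadicity and sketches \cite{Bourke,Ko} takes place in that setting. Its colimits were studied by \Stepan\ \cite{St,Thesis}, who proved that $\talgl$ is cocomplete in a weak sense and that algebraic 2-functors out of it have left colax adjoints. He also showed that these notions do not determine their objects up to equivalence \cite[Remarks 2.8 and 4.31]{St}. This leaves three questions. What distinguishes the weak colimits and adjoints that he constructs? What other ones are there? And is the hypothesis of his adjunction theorem, a left biadjoint on strict morphisms, necessary?

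We answer all three by showing that, up to the difference between strict and pseudo, the additional datum is redundant. Call a 1-cell $h\colon X\to Y$ in a 2-category \emph{extensible} if every 1-cell out of $X$ has a left Kan extension along $h$. Our main result, Theorem \ref{thm:main}, holds for every 2-monad with rank on a locally presentable 2-category:
\begin{quote}
\emph{A lax morphism is a pseudo-morphism if and only if it preserves left Kan extensions along all extensible 1-cells of $\talgl$.}
\end{quote}
The condition does not refer to the base, the forgetful 2-functor or the strict morphisms. Every biequivalence $\talgl\simeq\salgl$ therefore restricts to a biequivalence $\talg\simeq\salg$, even when $S$ and $T$ live on different bases. The result is not formal: there are two 2-monads on $\cat$, without rank, that have the same algebras and lax morphisms but different pseudo-morphisms (Example \ref{ex:rank}).

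It follows that among the weak colimits of a diagram there is an intrinsically defined \emph{strong} one, which is unique up to equivalence. It is the one constructed in \cite{St}. The weak colimits satisfying a normalization condition are exactly its reflective retracts through which the cocone factors (Theorem \ref{thm:class}). For adjoints, we prove that a 2-functor out of $\talgl$ has a left biadjoint on strict morphisms if and only if it preserves binary products and has a left colax adjoint of the kind produced in \cite{St} (Theorem \ref{thm:adj}).

Our last result identifies the 2-categories in question. Gabriel and Ulmer \cite{GU} represented locally presentable categories as the categories of algebras for idempotent monads with rank on presheaf categories. In Theorem \ref{thm:GU} we prove that the 2-categories $\talgl$ are precisely those of algebras and arbitrary 1-cells for \emph{lax-idempotent} 2-monads with rank on presheaf 2-categories. The representation respects strict morphisms and pseudo-morphisms, so that every algebraic structure with rank becomes a universal property over a suitable base. The closest earlier result is due to Hermida \cite{Hermida}, who obtained such a change of base, by a different construction, for 2-monads compatible with a calculus of bimodules.

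For lax-idempotent pseudomonads, homomorphisms are known to be the 1-cells that preserve left Kan extensions along a \emph{given} class of 1-cells, namely the units \cite{MW,DLS}. The easy half of our main theorem uses the same idea, together with the presentation of $\talgl$ as the Kleisli 2-category of a lax-idempotent 2-comonad \cite{LS,St}. The other half needs to know that Kan extensions which merely happen to exist in all algebras are always preserved. We prove this with a variant of the weak direct products of universal algebra.

Here is the plan of the paper. Section \ref{sec:back} fixes terminology and collects the results we quote. In Section \ref{sec:prod} we prove that a colax transformation into a functor with rank is pseudonatural as soon as it is so at product projections. In Section \ref{sec:kleisli} we apply this to the Kleisli 2-category of a lax-idempotent 2-comonad on a locally presentable 2-category. Section \ref{sec:appl} contains the results on 2-monads. Two computations are left to the appendix.

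\medskip
\noindent\textbf{Prerequisites}: We use the basic theory of 2-monads \cite{BKP,KL} and of locally presentable categories \cite{AR}.

\section{Background}\label{sec:back}

\subsection{Conventions}

All 2-categories have small hom-categories. Horizontal composition and whiskering are written by juxtaposition, and vertical composition by $\circ$. Left Kan extensions are meant in the 2-categorical sense. They need not be pointwise, and their 2-cells need not be invertible.

A functor \emph{has rank} if it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. Locally presentable 2-categories are understood in the enriched sense \cite{Kelly}. Such a 2-category $\ca$ is complete and cocomplete, its underlying category is locally presentable, and each $\ca(X,-)\colon\ca\to\cat$ has rank. For all large enough $\lambda$, the enriched and ordinary notions of $\lambda$-presentable object agree.

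A functor with values in a 2-category \emph{preserves binary products} if it sends binary product diagrams to bicategorical product diagrams. For $P$ with values in $\cat$, this means that each $P(A\times B)\to PA\times PB$ is an equivalence.

\subsection{Colax transformations and mates}\label{sub:mates}

Let $\ca$ be a category and $G,H\colon\ca\to\cat$ functors. A \emph{colax natural transformation} $\varphi\colon G\Rightarrow H$ has components $\varphi_A\colon GA\to HA$ and, for $f\colon A\to B$, natural transformations $\varphi_f\colon\varphi_B\,Gf\Rightarrow Hf\,\varphi_A$, such that
\begin{equation}\label{eq:colax}
\varphi_{1_A}=1,\qquad \varphi_{gf}=(Hg\,\varphi_f)\circ(\varphi_g\,Gf).
\end{equation}
It is \emph{pseudonatural} if every $\varphi_f$ is invertible.

Let $u\colon H\Rightarrow G$ be natural, and suppose each $u_A$ has a left adjoint $\ell_A$. The mates $\ell_f$ of the naturality squares make $\ell\colon G\Rightarrow H$ colax natural. The mate $\ell_f$ is invertible if and only if $f$ \emph{preserves universal arrows}: whenever $x\to u_Az$ is a universal arrow to $u_A$, its image $Gf(x)\to u_B\,Hf(z)$ is a universal arrow to $u_B$.

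\subsection{Weak representations and colax adjunctions}

Let $P\colon\cl\to\cat$ be a 2-functor. We write $g\cdot x$ for $Pg(x)$, where $x$ is an object or a morphism, and $\alpha\cdot x$ for $(P\alpha)_x$. An object $y\in PR$ induces a 2-natural transformation
\[
\kappa\colon\cl(R,-)\Rightarrow P,\qquad g\mapsto g\cdot y.
\]

\begin{defi}
A 1-cell $g\colon R\to B$ is a \emph{$y$-extension} if
\[
\kappa_B\colon\cl(R,B)(g,h)\to PB(g\cdot y,h\cdot y)
\]
is bijective for every $h\colon R\to B$. The pair $(R,y)$ is:
\begin{itemize}
\item a \emph{weak representation} of $P$ if every object of every $PB$ is isomorphic to $g\cdot y$ for some $y$-extension $g$,
\item a \emph{normal} weak representation if, in addition, $1_R$ is a $y$-extension,
\item a \emph{birepresentation} if every $\kappa_B$ is an equivalence.
\end{itemize}
\end{defi}

An isomorphism $x\cong g\cdot y$ is a universal arrow to $\kappa_B$ exactly when $g$ is a $y$-extension. So $(R,y)$ is a weak representation exactly when each $\kappa_B$ has a left adjoint with invertible unit, that is, is a \emph{coreflector} in the terminology of \cite{St}. This is an instance of enriched weakness \cite{LR}. Note that $y$-extensions are closed under isomorphism, and that a 2-cell $\alpha$ between $y$-extensions is invertible if $\alpha\cdot y$ is.

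\begin{ex}\label{ex:colim}
Let $\ci$ be a small 2-category and $W\colon\ci^\op\to\cat$, $\Gamma\colon\ci\to\cl$ 2-functors. The weak representations of $B\mapsto[\ci^\op,\cat](W,\cl(\Gamma-,B))$ are the \emph{coreflector-colimits} of $\Gamma$ weighted by $W$ \cite[Definition 4.22]{St}.
\end{ex}

A \emph{left colax adjoint} to a 2-functor $U\colon\cl\to\cm$ is a pseudofunctor $F$ with a colax natural unit $y\colon1\Rightarrow UF$, a colax natural counit, and two triangle modifications satisfying the swallowtail identities \cite[Definition 2.6]{St}. We call it \emph{coreflective} if $y$ is pseudonatural and both modifications are invertible. The left colax adjoints constructed in \cite[Section 5]{St} are all of this kind. We use the definition only through the following result, which builds on work of Bunge \cite{Bunge} and Gray \cite{Gray}.

\begin{prop}[\Stepan]\label{prop:bunge}
Let $U\colon\cl\to\cm$ be a 2-functor.
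\begin{enumerate}
\item If $F$ is a coreflective left colax adjoint with unit $y$, then $(FX,y_X)$ is a normal weak representation of $\cm(X,U-)$, and $Ff$ is a $y_X$-extension for every $f\colon X\to Y$.
\item Suppose each $\cm(X,U-)$ has a normal weak representation $(FX,y_X)$, and that every $y_X$-extension $FX\to FY$ followed by a $y_Y$-extension is a $y_X$-extension. Then these data underlie a coreflective left colax adjoint.
\end{enumerate}
\end{prop}
\begin{proof}
These are Theorems 3.4 and 3.3 of \cite{St} with their proofs. In the first, the universal arrows are pasted from the naturality 2-cells of $y$ and a triangle modification, so they are invertible. In the second, those 2-cells are defined to be universal arrows, so they are invertible too.
\end{proof}

\subsection{Lax-idempotent 2-comonads}\label{sub:comonad}

Let $Q$ be a 2-comonad on $\ca$ with counit $q$. Its Kleisli 2-category $\ca_Q$ has the objects of $\ca$, and we write its 1-cells as $g\colon A\lto B$. The canonical 2-functor $J\colon\ca\to\ca_Q$ has a left 2-adjoint, also denoted $Q$, with unit $p_A\colon A\lto QA$. We write $g\mapsto g'$ for the isomorphism $\ca_Q(A,B)\cong\ca(QA,B)$, so that
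\[
g=Jg'\,p_A,\qquad (Jk)'=kq_A,\qquad Jq_A\,p_A=1_A .
\]
The 2-comonad is \emph{lax-idempotent} if $Jq_A\dashv p_A$ with identity counit for each $A$. This means that there are 2-cells
\begin{equation}\label{eq:zeta}
\zeta_A\colon1_{QA}\Rightarrow p_A\,Jq_A\qquad\text{with}\qquad Jq_A\,\zeta_A=1,\quad\zeta_A\,p_A=1.
\end{equation}

\begin{ex}\label{ex:T}
Let $T$ be a 2-monad with rank on a locally presentable 2-category $\ck$. A lax morphism $(A,a)\lto(B,b)$ of strict algebras is a 1-cell $f$ with a coherent 2-cell $\bar f\colon b\,Tf\Rightarrow fa$. We need the following facts.
\begin{enumerate}
\item The 2-category $\talgs$ of strict morphisms is cocomplete \cite[Theorem 3.8]{BKP}. It is locally presentable, since the free algebras on a strong generator of presentable objects form another such generator.
\item The inclusion $J\colon\talgs\to\talgl$ has a left 2-adjoint. It sends $A$ to the lax codescent object of its resolution by the free algebras $TA$, $T^2A$, $T^3A$ \cite{Lack02}. The induced 2-comonad $Q_l$ therefore has rank, and $\talgl$ is its Kleisli 2-category.
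\item $Q_l$ is lax-idempotent \cite[Lemma 2.5]{LS}.
\item For each algebra $A$ there is a strict morphism $e\colon A^\dagger\to A$ that is an equivalence in $\talg$, such that $fe$ is isomorphic to a strict morphism for every pseudo-morphism $f$ out of $A$ \cite[Section 4]{BKP}.
\end{enumerate}
\end{ex}

\section{Colax transformations and products}\label{sec:prod}

In this section $\ca$ is a locally presentable category. A \emph{product projection} is a morphism that is a leg of some binary product diagram. If $\ca$ is the category of sets, the object $M$ below consists of the pairs of an element $a\in A$ and a $\mu$-sequence in $C$ that is eventually equal to $g(a)$.

\begin{lemma}\label{lem:M}
Let $\ca$ be locally $\mu$-presentable and let $g\colon A\to C$ be a morphism. There are a chain $(M_\beta)_{\beta<\mu}$ with $M_0=A$, a colimit cocone $j_\beta\colon M_\beta\to M$, a morphism $r\colon M\to A$ and product projections $\pi_\gamma\colon M\to C$ for $\gamma<\mu$, such that
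\[
rj_0=1_A,\qquad \pi_\gamma j_\beta=g\,r\,j_\beta\quad\text{for }\beta\le\gamma .
\]
\end{lemma}
\begin{proof}
Put $M_\beta=A\times C^\beta$. For $\beta\le\beta'$, let $M_\beta\to M_{\beta'}$ keep the existing coordinates and have each new coordinate equal to $g\,\pr_A$. Let $M$ be the colimit, and let $r$ be induced by the projections $\pr_A$. Define $\pi_\gamma$ by letting $\pi_\gamma j_\beta$ be the $\gamma$-th projection if $\gamma<\beta$, and $g\,\pr_A$ otherwise. These morphisms form a cocone, and the two equations hold by definition.

Fix $\gamma$. The part of the chain with $\beta>\gamma$ is the product of a chain $(A\times C^{\beta\setminus\{\gamma\}})_{\beta}$ with the constant chain at $C$, because new coordinates depend only on the coordinate in $A$. Finite products commute with $\mu$-filtered colimits in $\ca$. Hence $M\cong M'\times C$ for some $M'$, with $\pi_\gamma$ as the second projection.
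\end{proof}

\begin{theo}\label{thm:pseudo}
Let $G,H\colon\ca\to\cat$ be functors, where $H$ has rank, and let $\varphi\colon G\Rightarrow H$ be colax natural. If $\varphi_\pi$ is invertible for every product projection $\pi$, then $\varphi$ is pseudonatural.
\end{theo}
\begin{proof}
Choose a regular $\mu$ such that $\ca$ is locally $\mu$-presentable and $H$ preserves $\mu$-filtered colimits. Fix $f\colon A\to B$ and $x\in GA$, and apply Lemma \ref{lem:M} to the graph
\[
g=(1_A,f)\colon A\to A\times B .
\]
The morphism $\alpha=(\varphi_{j_0})_x$ lies in $HM$, which is the filtered colimit of the categories $HM_\beta$. So $\alpha$ is in the image of some $Hj_\beta$. Put $\delta=Hr(\alpha)$, a morphism of $HA$. Since $\pi_\beta j_\beta=grj_\beta$, we have $H\pi_\beta(\alpha)=Hg(\delta)$.

Apply \eqref{eq:colax} to $g=\pi_\beta j_0$. As $\pi_\beta$ is a product projection, we get
\begin{equation}\label{eq:key}
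(\varphi_g)_x=Hg(\delta)\circ\iota
\end{equation}
with $\iota$ invertible. Next apply \eqref{eq:colax} to $1_A=\pr_A\,g$. For some invertible $\iota'$ this gives
\[
1=H\pr_A\big((\varphi_g)_x\big)\circ\iota'=\delta\circ H\pr_A(\iota)\circ\iota' .
\]
Thus $\delta$ is invertible, and by \eqref{eq:key} so is $(\varphi_g)_x$. Finally, \eqref{eq:colax} applied to $f=\pr_B\,g$ shows that $(\varphi_f)_x$ is invertible.
\end{proof}

\noindent In particular, the Beck--Chevalley condition is automatic:

\begin{cor}\label{cor:BC}
Let $G,H\colon\ca\to\cat$ preserve binary products, and let $H$ have rank. If $u\colon H\Rightarrow G$ is natural and each $u_A$ has a left adjoint, then every morphism of $\ca$ preserves universal arrows.
\end{cor}
\begin{proof}
Up to equivalence, $u_{A\times B}$ is $u_A\times u_B$. A pair of universal arrows to $u_A$ and $u_B$ is a universal arrow to $u_A\times u_B$, and by uniqueness every universal arrow to $u_A\times u_B$ is such a pair. So product projections preserve universal arrows. Now apply Theorem \ref{thm:pseudo} to the transformation $\ell$ of Section \ref{sub:mates}.
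\end{proof}

\section{Strong morphisms in the Kleisli 2-category}\label{sec:kleisli}

In \ref{sub:char} we identify an intrinsically defined class of 1-cells in the Kleisli 2-category of a lax-idempotent 2-comonad. In \ref{sub:rep} we use it to classify weak representations, and in \ref{sub:adj} we deduce the results on colimits and adjoints. We begin with two definitions that make sense in any 2-category $\cl$.

\begin{defi}
A 1-cell $h\colon X\to Y$ is \emph{extensible} if every 1-cell with domain $X$ has a left Kan extension along $h$. A 1-cell $f\colon A\to B$ is \emph{strong} if it preserves the left Kan extension of every $X\to A$ along every extensible $h\colon X\to Y$.
\end{defi}

Strong 1-cells are closed under composition and isomorphism. They include all left adjoints, since these preserve all left Kan extensions. They form a locally full sub-2-category $\cl_\str$.

\begin{defi}\label{def:strongrep}
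A weak representation $(R,y)$ of $P\colon\cl\to\cat$ is \emph{strong} if the $y$-extensions are exactly the strong 1-cells with domain $R$.
\end{defi}

\begin{rem}[Uniqueness]\label{rem:unique}
A strong weak representation is normal, and it is a birepresentation of the restriction of $P$ to $\cl_\str$. Any two of them, $(R,y)$ and $(S,z)$, are therefore related by an equivalence $e\colon R\to S$ with an isomorphism $e\cdot y\cong z$. This pair is unique up to a unique isomorphism.
\end{rem}

For the rest of the section, $\ca$ is a \textbf{locally presentable} 2-category, $Q$ is a lax-idempotent 2-comonad on it, and $\cl=\ca_Q$. We do not assume that $Q$ has rank. The right 2-adjoint $J$ is bijective on objects, so $\cl$ has binary products and they are the images of those in $\ca$.

\subsection{A characterization of strong morphisms}\label{sub:char}

The first lemma is essentially the dual of \cite[Theorem 4.15]{St}, stated for a single object. We give a short direct proof.

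\begin{lemma}\label{lem:rep}
Let $P\colon\cl\to\cat$ be a 2-functor and let $(R,y)$ be a birepresentation of $PJ\colon\ca\to\cat$. Then $(R,y)$ is a normal weak representation of $P$, and the $y$-extensions are the 1-cells isomorphic to $Jk$ for some $k$ in $\ca$.
\end{lemma}
\begin{proof}
We drop the index $R$ from $p,q,\zeta$. Choose $i\colon R\to QR$ in $\ca$ with $Ji\cdot y\cong p\cdot y$. Then $J(qi)\cdot y\cong y$, so there is an invertible $\iota\colon qi\Rightarrow1_R$ in $\ca$. Put
\[
\tau=(p\,J\iota)\circ(\zeta\,Ji)\colon Ji\Rightarrow p .
\]
By \eqref{eq:zeta} we have $Jq\,\tau=J\iota$. Moreover $\tau\cdot y$ is invertible, because $Ji\cdot y\cong p\cdot y$ and $\zeta p=1$.

For $g\colon R\lto B$, let $\theta_g=Jg'\,\tau\colon J(g'i)\Rightarrow g$. This is natural in $g$, each $\theta_g\cdot y$ is invertible, and $\theta_{Jk}=J(k\iota)$. For $k\colon R\to B$ in $\ca$, consider
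\[
\ca(R,B)(k,g'i)\xrightarrow{\ \theta_g\circ J(-)\ }\cl(R,B)(Jk,g)\xrightarrow{\ \kappa_B\ }PB(Jk\cdot y,\,g\cdot y).
\]
The composite is bijective, since $(R,y)$ birepresents $PJ$ and $\theta_g\cdot y$ is invertible. The first map is surjective, since naturality of $\theta$ gives $\alpha=\theta_g\circ J(\alpha'i\circ k\iota^{-1})$ for each $\alpha\colon Jk\Rightarrow g$. So both maps are bijective, and $Jk$ is a $y$-extension.

Every object of $PB$ is isomorphic to some $Jk\cdot y$, so $(R,y)$ is a normal weak representation. If $g$ is any $y$-extension, then $\theta_g$ is a 2-cell between $y$-extensions with $\theta_g\cdot y$ invertible, and so $g\cong J(g'i)$.
\end{proof}

\begin{theo}\label{thm:strong}
The following are equivalent for a 1-cell $f\colon A\lto B$ of $\cl$:
\begin{enumerate}
\item $f$ is strong,
\item $f\,Jq_A\cong Jk$ for some $k\colon QA\to B$ in $\ca$,
\item whenever $P\colon\cl\to\cat$ preserves binary products, $y\in PR$, and all components of $\kappa\colon\cl(R,-)\Rightarrow P$ have left adjoints, $f$ preserves universal arrows for $\kappa$.
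\end{enumerate}
In particular, every $Jk$ is strong.
\end{theo}
\begin{proof}
``$(1)\Rightarrow(2)$'': Apply Lemma \ref{lem:rep} to $P=\cl(A,-)$ and $(QA,p_A)$. It says that each $g\colon A\lto C$ has the left Kan extension $Jg'$ along $p_A$. So $p_A$ is extensible, and $Jq_A$ is the left Kan extension of $1_A$. If $f$ is strong, then $f\,Jq_A$ is a left Kan extension of $f$ along $p_A$, and hence is isomorphic to $Jf'$.

``$(2)\Rightarrow(3)$'': Let $\ell\colon P\Rightarrow\cl(R,-)$ be the colax natural transformation formed by the left adjoints. The functor $\cl(R,J-)\cong\ca(QR,-)$ has rank, and both it and $PJ$ preserve binary products. By Corollary \ref{cor:BC}, $\ell_{Jk}$ is invertible for every 1-cell $k$ of $\ca$.

Since $\kappa$ is 2-natural, a 1-cell isomorphic to one that preserves universal arrows also preserves them. So $\ell_{f\,Jq_A}$ is invertible. From
\[
\ell_{f\,Jq_A}=\big(\cl(R,f)\,\ell_{Jq_A}\big)\circ\big(\ell_f\,PJq_A\big)
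\]
we see that $\ell_f\,PJq_A$ is invertible. Whiskering with $Pp_A$ shows that $\ell_f$ is invertible.

``$(3)\Rightarrow(1)$'': Given an extensible $h\colon X\lto Y$, take $P=\cl(X,-)$ and $(R,y)=(Y,h)$.
\end{proof}

\begin{cor}\label{cor:closed}
Let $(R,y)$ be a weak representation of a 2-functor $\cl\to\cat$ that preserves binary products. If $g\colon R\lto A$ is a $y$-extension and $f\colon A\lto B$ is strong, then $fg$ is a $y$-extension.
\end{cor}
\begin{proof}
By condition (3), $f$ preserves the universal arrow $1\colon g\cdot y\to\kappa_A(g)$.
\end{proof}

\subsection{Existence and classification of weak representations}\label{sub:rep}

\begin{theo}\label{thm:rep}
The following are equivalent for a 2-functor $P\colon\cl\to\cat$:
\begin{enumerate}
\item $P$ preserves binary products and has a weak representation,
\item $PJ$ has a birepresentation,
\item $P$ has a strong weak representation.
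\end{enumerate}
Moreover, every birepresentation of $PJ$ is a strong weak representation of $P$.
\end{theo}
\begin{proof}
``$(1)\Rightarrow(2)$'': Let $(R,y)$ be a weak representation. The counit of the adjunction for $\kappa_{QR}$, evaluated at $p_R\colon R\lto QR$, is a 2-cell $\sigma\colon c\Rightarrow p_R$ such that $c$ is a $y$-extension and $\sigma\cdot y$ is invertible. For any $g\colon R\lto B$, consider
\[
Jg'\,\sigma\colon Jg'\,c\Rightarrow g .
\]
Its domain is a $y$-extension by Corollary \ref{cor:closed}, and $\kappa_B$ inverts it. So $g$ is a $y$-extension if and only if $Jg'\sigma$ is invertible. This happens if and only if $g'\sigma'$ is invertible, where $\sigma'\colon c'\Rightarrow1_{QR}$ is the transpose of $\sigma$ in $\ca$.

Let $w\colon QR\to R_0$ be the coinverter of $\sigma'$ in $\ca$. Then $k\mapsto J(kw)\,p_R$ is an isomorphism from $\ca(R_0,B)$ to the full subcategory of $y$-extensions in $\cl(R,B)$. On that subcategory $\kappa_B$ is an equivalence. Hence $(R_0,(Jw\,p_R)\cdot y)$ birepresents $PJ$.

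``$(2)\Rightarrow(3)$'': Let $(R,y)$ birepresent $PJ$. Then $PJ$ preserves binary products, and so does $P$. By Lemma \ref{lem:rep} and Theorem \ref{thm:strong}, $(R,y)$ is a normal weak representation whose extensions are strong. Conversely, a strong 1-cell out of $R$ is a $y$-extension by Corollary \ref{cor:closed} with $g=1_R$.

``$(3)\Rightarrow(1)$'': Condition (2) of Theorem \ref{thm:strong} holds for a 1-cell into a product if and only if it holds for both components. So $\cl_\str(R,A\times B)\cong\cl_\str(R,A)\times\cl_\str(R,B)$. By Remark \ref{rem:unique}, $P$ preserves binary products.
\end{proof}

\begin{rem}
The condition on products cannot be left out of (1). Let $Q$ be the identity on $\cat\times\mathrm{Set}$, with $\mathrm{Set}$ locally discrete. Let $P(C,X)$ be the arrow category $C^{\mathbf 2}$ if $X$ is empty and $C$ otherwise, passing from the first case to the second by the domain functor. The domain functor is a coreflector, so $(\mathbf 2,\emptyset)$ weakly represents $P$. But $P$ does not preserve the product $(C,1)\times(1,\emptyset)$ in general.
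\end{rem}

\begin{theo}[\textbf{Classification}]\label{thm:class}
Let $(R,y)$ be a strong weak representation of $P\colon\cl\to\cat$. The following are equivalent for an object $S$ and $z\in PS$:
\begin{enumerate}
\item $(S,z)$ is a normal weak representation of $P$,
\item there are $r\colon R\lto S$ with $r\cdot y\cong z$ and an adjunction $r\dashv i$ with invertible counit, whose unit $\eta$ has $\eta\cdot y$ invertible.
\end{enumerate}
\end{theo}
\begin{proof}
``$(1)\Rightarrow(2)$'': Choose a $y$-extension $r\colon R\lto S$ and a $z$-extension $i\colon S\lto R$ with isomorphisms $a\colon z\to r\cdot y$ and $b\colon y\to i\cdot z$. By Theorem \ref{thm:rep}, $P$ preserves binary products. Since $r$ is strong, $ri$ is a $z$-extension by Corollary \ref{cor:closed}. So there are unique 2-cells $\eta\colon1_R\Rightarrow ir$ and $\varepsilon\colon ri\Rightarrow1_S$ with
\begin{equation}\label{eq:etaeps}
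\eta\cdot y=(i\cdot a)\circ b,\qquad\varepsilon\cdot z=\big((r\cdot b)\circ a\big)^{-1}.
\end{equation}
Both of these morphisms are invertible. As $1_S$ is also a $z$-extension, $\varepsilon$ is invertible. The triangle identities are checked in Lemma \ref{lem:triangle}.

``$(2)\Rightarrow(1)$'': We may assume $z=r\cdot y$. Let $g\colon R\lto B$ be a $y$-extension. For $h\colon S\lto B$, the adjunction and $\kappa_B$ give bijections
\[
\cl(S,B)(gi,h)\cong\cl(R,B)(g,hr)\cong PB(g\cdot y,h\cdot z).
\]
Their composite sends $\alpha$ to $(\alpha\cdot z)\circ(g\eta\cdot y)$. Since $\eta\cdot y$ is invertible, $gi$ is a $z$-extension and $gi\cdot z\cong g\cdot y$. Thus $(S,z)$ is a weak representation. The left adjoint $r$ is strong, so it is a $y$-extension. Taking $g=r$ shows that $1_S\cong ri$ is a $z$-extension.
\end{proof}

\subsection{Coreflector-colimits and colax adjunctions}\label{sub:adj}

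\begin{cor}\label{cor:colim}
Every small weighted diagram $(W,\Gamma)$ in $\cl$ has a strong coreflector-colimit, unique up to equivalence. It is the colimit $W\ast Q\Gamma$ formed in $\ca$. The normal coreflector-colimits of the diagram are its reflective retracts as in Theorem \ref{thm:class}.
\end{cor}
\begin{proof}
For the 2-functor $P$ of Example \ref{ex:colim} we have $PJ\cong\ca(W\ast Q\Gamma,-)$. Apply Theorem \ref{thm:rep}, Remark \ref{rem:unique} and Theorem \ref{thm:class}.
\end{proof}

Call a coreflective left colax adjoint \emph{strong} if each of the weak representations $(FX,y_X)$ is strong. In the next theorem, the existence of a left colax adjoint under hypothesis (2) is the dual of \cite[Theorem 4.15]{St}. What we add is the converse and the uniqueness. No size condition is imposed on $U$ or $\cm$.

\begin{theo}\label{thm:adj}
The following are equivalent for a 2-functor $U\colon\cl\to\cm$:
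\begin{enumerate}
\item $U$ preserves binary products and has a coreflective left colax adjoint,
\item $UJ\colon\ca\to\cm$ has a left biadjoint,
\item $U$ has a strong left colax adjoint $F$.
\end{enumerate}
In this case $F$ is unique up to pseudonatural equivalence, and the value at $X$ of any coreflective left colax adjoint of $U$ is a reflective retract of $FX$.
\end{theo}
\begin{proof}
Put $P_X=\cm(X,U-)$. Then $U$ preserves binary products if and only if every $P_X$ does, and (2) says that every $P_XJ$ has a birepresentation. By Proposition \ref{prop:bunge}(1) and Theorem \ref{thm:rep}, each of (1) and (3) implies (2).

If (2) holds, then every $P_X$ preserves binary products and has a strong weak representation. Strong 1-cells are closed under composition, so Proposition \ref{prop:bunge}(2) gives (1) and (3).

A strong left colax adjoint takes values in $\cl_\str$ by Proposition \ref{prop:bunge}(1). By Remark \ref{rem:unique}, its pseudonatural unit exhibits it as a left biadjoint to the restriction of $U$ to $\cl_\str$, which gives uniqueness. The last claim is Theorem \ref{thm:class}.
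\end{proof}

\section{Applications to algebras and lax morphisms}\label{sec:appl}

Except in Example \ref{ex:rank}, $T$ and $S$ denote 2-monads with rank on locally presentable 2-categories $\ck$ and $\ck'$. By Example \ref{ex:T}, the results of Section \ref{sec:kleisli} apply with $\ca=\talgs$ and $\cl=\talgl$. We mostly omit the inclusion $J$.

\subsection{Recovering the pseudo-morphisms}

\begin{theo}[\textbf{The reconstruction theorem}]\label{thm:main}
A lax morphism of $T$-algebras is a pseudo-morphism if and only if it is a strong 1-cell of $\talgl$. That is,
\[
\talg=(\talgl)_\str .
\]
\end{theo}
\begin{proof}
Let $f\colon A\lto B$. By Theorem \ref{thm:strong}, we must show that $f$ is a pseudo-morphism if and only if $fq_A$ is isomorphic to a strict morphism.

If $fq_A$ is isomorphic to a strict morphism, then its structure 2-cell $\bar f\,Tq_A$ is invertible. The underlying 1-cell of $p_A$ is a section of $q_A$, so $Tq_A$ is a split epimorphism in $\ck$. Hence $\bar f$ is invertible.

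Conversely, let $f$ be a pseudo-morphism. Take $e\colon A^\dagger\to A$ as in Example \ref{ex:T}(4), a strict $k\cong fe$, and $d\colon A\lto A^\dagger$ with $ed\cong1_A$. Transposing the last isomorphism gives $ed'\cong q_A$. So $fq_A\cong fed'\cong kd'$, which is strict.
\end{proof}

\begin{cor}\label{cor:morita}
Every biequivalence $\talgl\to\salgl$ restricts to a biequivalence $\talg\to\salg$. If $\ck=\ck'$ and the biequivalence commutes with the forgetful 2-functors up to pseudonatural equivalence, then $T$ and $S$ are equivalent as pseudomonads.
\end{cor}
\begin{proof}
A biequivalence preserves and reflects left Kan extensions. Every 1-cell of its codomain is in its image, up to isomorphism and composition with equivalences. It therefore preserves and reflects extensible 1-cells, and hence strong ones. As equivalences are strong, the first claim follows from Theorem \ref{thm:main}. For the second, $T$ is the pseudomonad induced by $\talg\to\ck$ and its left biadjoint, the free algebra 2-functor \cite[Section 5]{BKP}, and likewise for $S$.
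\end{proof}

\noindent Many 2-functors other than equivalences also respect pseudo-morphisms:

\begin{cor}
Let $V\colon\talgl\to\salgl$ be a 2-functor that preserves binary products, and suppose that the induced 2-functor $V_0\colon\talgs\to\ck'$ has rank. Then $V$ preserves pseudo-morphisms.
\end{cor}
\begin{proof}
For $X\in\ck'$, the actions of the algebras $VA$ and the structure 2-cells of the lax morphisms $Vk$ define a colax natural transformation $\ck'(X,SV_0-)\Rightarrow\ck'(X,V_0-)$ on $\talgs$. If $\pi$ is a product projection, then $V\pi$ is an equivalence followed by a strict projection, so it is a pseudo-morphism. By Theorem \ref{thm:pseudo} the transformation is pseudonatural. As $X$ is arbitrary, $V$ sends strict morphisms to pseudo-morphisms. By Example \ref{ex:T}(4), every pseudo-morphism is isomorphic to an equivalence followed by a strict morphism.
\end{proof}

\begin{cor}\label{cor:intrinsic}
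The weak colimits in $\talgl$ of \cite[Theorem 5.11]{St} and the left colax adjoints of \cite[Corollaries 5.9 and 5.10]{St} are the strong ones. They are therefore characterized up to equivalence without reference to strict morphisms. The same holds for the lax morphism classifier $(Q_lA,p_A)$, which is the strong weak representation of $\talgl(A,-)$.
\end{cor}
\begin{proof}
Each is constructed from representations on $\talgs$, so Theorem \ref{thm:rep} applies.
\end{proof}

\begin{ex}
Theorem \ref{thm:main} applies to the 2-categories listed in \cite[Corollary 5.13]{St}. The strong 1-cells are:
\begin{enumerate}
\item the pseudonatural transformations, among lax natural transformations between $\cat$-valued functors on a small category,
\item the strong monoidal functors, among lax monoidal functors, and similarly in the braided and symmetric cases,
\item the pseudofunctors, in the 2-category of small 2-categories, lax functors and icons,
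\item the $\Phi$-cocontinuous functors, among all functors between small $\Phi$-cocomplete categories, for a set $\Phi$ of shapes.
\end{enumerate}
\end{ex}

\begin{ex}
Proper retracts do occur in Theorem \ref{thm:class}. Let the $T$-algebras be small categories with a chosen initial object $0$ and a further chosen object $\ast$. A lax morphism is a functor $f$ with a morphism $\ast\to f(\ast)$. The strong coreflector-colimit of the empty diagram is the initial algebra $R=\{0\to\ast\}$. The terminal algebra $1$ is another normal coreflector-colimit of it, since $\talgl(1,B)\cong\ast/B$ has an initial object. It is the reflective retract of $R$ on the object $\ast$.
\end{ex}

\begin{ex}[\textbf{Rank is needed}]\label{ex:rank}
For a small category $X$, let $TX$ be the poset of upward closed sets of objects, ordered by reverse inclusion. This is the 2-monad on $\cat$ induced by the forgetful 2-functor from complete lattices and infimum-preserving maps. A $T$-algebra is a retract of a poset, hence a poset, and so it is a complete lattice with the infimum as its action. A lax morphism is a monotone map with $\inf f(V)\le f(\inf V)$ for all $V$. So the lax morphisms are the infimum-preserving maps, and all of them are strict.

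Let $SX$ be $TX$ with a new least element adjoined. This is the 2-monad induced by complete lattices and maps preserving infima and the least element $\bot$. An $S$-algebra is a $T$-algebra, and by monotonicity its action sends the new element to $\bot$. So the $S$-algebras are again the complete lattices. The extra condition on a lax $S$-morphism is $\bot\le f(\bot)$, which always holds.

Thus $\salgl\cong\talgl$ over $\cat$. However, the map $1\to\{\bot<\top\}$ picking out $\top$ is a pseudo-morphism for $T$ and not for $S$. Both 2-monads have a lax-idempotent lax morphism classifier: it is the identity for $T$, and adjoins a least element for $S$. So Theorem \ref{thm:main} does not follow from Property L of \cite[Definition 5.1]{St}.
\end{ex}

\begin{rem}[Duals]
Passing to $\ck^{\mathrm{co}}$ shows that the 2-category of algebras and colax morphisms also determines the pseudo-morphisms, with right Kan extensions in place of left ones.
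\end{rem}

\subsection{A lax Gabriel--Ulmer theorem}

Recall that a 2-monad $(D,m,y)$ is lax-idempotent if $m_X\dashv y_{DX}$ with identity counit for all $X$. Equivalently, the forgetful 2-functor from $\dalg_l$ is an isomorphism on hom-categories \cite{KL}, \cite[Section 2.2]{LS}.

\begin{theo}\label{thm:GU}
There are a small dense full sub-2-category $\cg$ of $\talgl$, a \textbf{lax-idempotent} 2-monad $D$ with rank on $[\cg^\op,\cat]$, and a 2-equivalence
\[
\talgl\simeq\dalg_l
\]
that restricts to 2-equivalences $\talgs\simeq\dalg_s$ and $\talg\simeq\dalg$.
\end{theo}
\begin{proof}
Write $\ca=\talgs$, $\cl=\talgl$ and $Q=Q_l$. By \cite[Theorem 2.19]{AR}, we can choose $\lambda$ such that $\ca$ is a locally $\lambda$-presentable 2-category and the 2-comonad $Q$ preserves $\lambda$-filtered colimits and $\lambda$-presentable objects. Let $\cg$ be the full sub-2-category of $\cl$ on a set of representatives of the $\lambda$-presentable objects of $\ca$. Put $\widehat\cg=[\cg^\op,\cat]$ and define
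\[
N\colon\cl\to\widehat\cg,\qquad NB(C)=\cl(C,B)\cong\ca(QC,B).
\]
The 2-functor $NJ$ preserves $\lambda$-filtered colimits, since each $QC$ is $\lambda$-presentable. It has the left 2-adjoint $FX=X\ast Q|_{\cg}$. Let $(D,m,y)$ be the induced 2-monad $NJF$. It has rank.

\textbf{$N$ is 2-fully faithful}, that is, $\cg$ is dense. Fix $B$ and consider the functor $\cl(JA,B)\to\widehat\cg(NJA,NB)$, which is natural in $A\in\ca$. It is invertible for $A\in\cg$ by the Yoneda lemma. Both sides send $\lambda$-filtered colimits in $A$ to limits, because $Q$ and $NJ$ preserve them. Every $A$ is a $\lambda$-filtered colimit in $\ca$ of objects of $\cg$, so the functor is always invertible.

\textbf{$NJ$ is 2-monadic.} We use the enriched form of Beck's theorem \cite[Theorem II.2.1]{Dubuc}. If $NJk$ is invertible, then $k$ is invertible in $\cl$, hence in $\ck$, hence in $\ca$. So $NJ$ is conservative. Now let $f,g\colon A\to B$ be strict morphisms such that $NJf,NJg$ have a split coequalizer. Since $N$ is 2-fully faithful, there is a lax morphism $t\colon B\lto A$ with $ft=1$ and $gtf=gtg$. By Lemma \ref{lem:split}, the coequalizer of $f,g$ in $\ca$ becomes a split coequalizer in $\cl$, and so $NJ$ preserves it. Thus the comparison $E\colon\ca\to\dalg_s$ is a 2-equivalence.

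\textbf{$D$ is lax-idempotent.} For $X\in\widehat\cg$, apply Lemma \ref{lem:rep} to $P=\widehat\cg(X,N-)$ and $(FX,y_X)$. As $N$ is 2-fully faithful, it says that for every strict $k\colon FX\to B$, the identity 2-cell exhibits $Nk$ as the left Kan extension of $Nk\,y_X$ along $y_X$. With $DX$ in place of $X$, this applies to $1_{D^2X}$ and to $m_X$. The first case gives a 2-cell $\theta\colon1\Rightarrow y_{DX}m_X$ with $\theta y_{DX}=1$. The second then gives $m_X\theta=1$. So $m_X\dashv y_{DX}$ with identity counit.

Both $N$ and the forgetful 2-functor $\dalg_l\to\widehat\cg$ are now known to be 2-fully faithful. Hence $E$ extends to a 2-fully faithful 2-functor $\cl\to\dalg_l$, which is essentially surjective because $E$ is. By Theorem \ref{thm:main}, applied to $T$ and to $D$, it preserves and reflects pseudo-morphisms.
\end{proof}

By Corollary \ref{cor:colim} and Theorem \ref{thm:GU}, $\talgl$ has strong coreflector-colimits and a small dense sub-2-category. We finish with a partial converse. It produces a pseudomonad, and we do not claim that this has rank. We say that \emph{idempotent monads split} if each is induced, up to isomorphism, by an adjunction with invertible counit.

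\begin{prop}
Let $\cl$ be any 2-category that has a small dense full sub-2-category $\cg$ and strong coreflector-colimits of all small weighted diagrams, and in which idempotent monads split. Then $\cl$ is biequivalent to the 2-category of pseudo-algebras and arbitrary 1-cells for a lax-idempotent pseudomonad on $[\cg^\op,\cat]$.
\end{prop}
\begin{proof}
Let $N\colon\cl\to[\cg^\op,\cat]$ be the restricted Yoneda embedding, which is 2-fully faithful. For a presheaf $X$, let $y_X\colon X\to NFX$ be the strong coreflector-colimit of $\cg\hookrightarrow\cl$ weighted by $X$, and put $DX=NFX$. Every $X\to NB$ then has a left Kan extension along $y_X$ with invertible 2-cell, and these extensions are exactly the images of the strong 1-cells $FX\to B$.

Strong 1-cells contain the identities and are closed under composition. So $(D,y)$ is a left Kan pseudomonad, equivalently a lax-idempotent one \cite{MW}, and each $NB$ is a pseudo-algebra. Conversely, if $X$ is a pseudo-algebra, then $y_X$ has a left adjoint with invertible counit \cite[Proposition 4.9]{St}. The resulting idempotent monad on $NFX$ comes from one on $FX$, which splits through some $B$. Splittings are unique up to equivalence, so $X\simeq NB$.
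\end{proof}

\appendix

\section{Two computations}

\begin{lemma}\label{lem:triangle}
The 2-cells $\eta,\varepsilon$ defined by \eqref{eq:etaeps} satisfy the triangle identities.
\end{lemma}
\begin{proof}
Since $r$ is a $y$-extension and $i$ is a $z$-extension, it suffices to evaluate the two identities at $y$ and at $z$ respectively. Naturality of $P\varepsilon$ at $a$ gives
\[
(\varepsilon r\circ r\eta)\cdot y
=\big(\varepsilon\cdot(r\cdot y)\big)\circ(ri\cdot a)\circ(r\cdot b)
=a\circ(\varepsilon\cdot z)\circ(r\cdot b)=1 .
\]
Naturality of $P\eta$ at $b$ gives
\begin{align*}
\big((i\varepsilon\circ\eta i)\cdot z\big)\circ b
&=(i\varepsilon\cdot z)\circ(ir\cdot b)\circ(\eta\cdot y)\\
&=\Big(i\cdot\big((\varepsilon\cdot z)\circ(r\cdot b)\circ a\big)\Big)\circ b=b,
\end{align*}
and $b$ is invertible.
\end{proof}

\begin{lemma}\label{lem:split}
Let $f,g\colon A\to B$ be strict morphisms of $T$-algebras and let $t\colon B\lto A$ be a lax morphism with $ft=1$ and $gtf=gtg$. Then the coequalizer of $f,g$ in $\talgs$ is a split coequalizer in $\talgl$.
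\end{lemma}
\begin{proof}
Write $(e,\bar e)=gt$. This is idempotent, and we split its underlying 1-cell in $\ck$ as $e=sk$, with $k\colon B\to C$ and $ks=1$. Then $k$ is a split coequalizer of $f,g$ in $\ck$. So $C$ has a unique algebra structure $c$ that makes $k$ strict, and $k$ is the coequalizer in $\talgs$.

Let $b$ be the action on $B$, and define
\[
\bar s=\bar e\,Ts\colon\ b\,Ts=b\,Te\,Ts\Rightarrow e\,b\,Ts=sc .
\]
The equation $ef=eg$ in $\talgl$ gives $\bar e\,Tf=\bar e\,Tg$. Therefore
\[
\bar s\,Tk=\bar e\,Tg\,Tt=\bar e\,Tf\,Tt=\bar e .
\]
After whiskering with the split epimorphisms $k$ and $T^2k$, the unit and associativity axioms for $(s,\bar s)$ become those for $(e,\bar e)$. So $(s,\bar s)$ is a lax morphism, and $sk=gt$ in $\talgl$.

Finally, $ksk=kgt=kft=k$ in $\talgl$. Since $k$ and $Tk$ are split epimorphisms in $\ck$, the morphism $k$ is an epimorphism in $\talgl$. Hence $ks=1$ there.
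\end{proof}

\end{document}
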